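# A sharp Schur–Toponogov theorem: nonconvex curves, variable curvature, and the optimal deficit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend Wang's Schur–Toponogov theorem in three ways. Convexity is replaced by a bound on a polar angle. Constant curvature bounds are replaced by radial bounds from a surface of revolution, under a condition on that surface which we show is necessary. In constant curvature, we bound the gain in distance from below by an explicit integral of the curvature difference, with a pointwise optimal weight. This last estimate also strengthens Schur's theorem in CAT(k) spaces.

## 1. Introduction

Let $\mathbb S^2_k$ be the model plane of curvature $k$. Let $\operatorname{sn}$ solve $\operatorname{sn}''+k\operatorname{sn}=0$, $\operatorname{sn}0=0$, $\operatorname{sn}'0=1$, and put $\operatorname{cs}=\operatorname{sn}'$, $\operatorname{tn}=\operatorname{sn}/\operatorname{cs}$. Conditions involving $\pi/\sqrt k$ are void for $k\le0$. A *convex arc* has distinct endpoints and, together with its chord, bounds a convex body (lying in an open hemisphere if $k>0$).

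### 1.1 Known results

Schur's theorem says that a curve of the same length as a convex arc, and of pointwise no greater curvature, has a chord at least as long (see [S]).

Wang [W, Theorem A] unified it with Toponogov's theorem. He compares distances from a base point along $C^2$ curves in $\mathbb S^2_k$ and in a manifold with $\sec\le k$ or $\sec\ge k$. For $\sec\le k$, the model curve must bound a convex sector. For $\sec\ge k$, the curve in the manifold must have a convex development, and its velocity, acceleration and direction to the base point must be coplanar.

Further versions of Schur's theorem were proved for spheres by Ni [N], and for Cartan–Hadamard manifolds in [G] and [GHRS]. The strongest I know is due to Ghomi and Stavroulakis [GS]. They prove Schur's inequality, with rigidity, for curves of finite total curvature and length less than $\pi/\sqrt k$ in CAT(k) spaces. Their moment arm identity expresses the deficit as an integral over a homotopy of auxiliary plane curves, which, as they note, need not be convex.

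All these theorems use convex comparison curves and a model of constant curvature. Variable models are known for geodesic triangles [IMS, KT]. For closed spherical polygons there is a nonconvex arm lemma due to Zalgaller (see [KLP, 10.31]).

### 1.2 Profiles

A *model* is a smooth surface of revolution $S_f$ with metric $dr^2+f(r)^2d\theta^2$, $0\le r<R$, where $f(0)=0$, $f'(0)=1$ and $f>0$ on $(0,R)$. Put
$$K=-f''/f,\qquad m=f'/f,\qquad Q=f'^2-ff''.$$
Then $Q(0)=1$ and $Q'=f^2K'$. So $Q\equiv1$ in constant curvature, and $Q\le1$ whenever $K$ is nonincreasing.

A *profile* is a Lipschitz function $r:[0,L]\to[0,R)$, positive on $(0,L)$, such that $r'=\cos\varphi$ a.e. for some $\varphi:(0,L)\to[0,\pi]$ of bounded variation, and such that
$$\theta(s)=\int_0^s\frac{\sin\varphi}{f(r)},\qquad \Theta=\theta(L)$$
are finite. Its *development* is the unit speed curve $s\mapsto(r(s),\theta(s))$ in $S_f$. This is Alexandrov's construction, also used in [W]. The signed curvature measure of the development on $(0,L)$ is
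$$\kappa_r=d\varphi+m(r)\sin\varphi\,ds.$$
Put $\operatorname{per}r=r(0)+L+r(L)$.

Two profiles $(r,\tilde r)$ on $[0,L]$ form an *ordered pair* if
$$\nu:=\kappa_{\tilde r}-\kappa_r\ge0 .$$
Neither curvature is required to have a sign.

### 1.3 Results

**Theorem 1 (comparison).** *Let $(r,\tilde r)$ be an ordered pair with $r(0)=\tilde r(0)$. Let $\lambda>0$ satisfy $Q\le\lambda^2$ on an interval containing the values of $r$ and $\tilde r$. Assume one of the following:*

- *(a) $\lambda(\Theta+\tilde\Theta)<2\pi$;*
- *(b) $K\le0$ and $\lambda\tilde\Theta\le\pi$;*
- *(c) $K\equiv k>0$, $\tilde\Theta\le\pi$, and $\min(\operatorname{per}r,\operatorname{per}\tilde r)<2\pi/\sqrt k$.*

*Then:*

- *(i) If $r(L)=\tilde r(L)$, then either $r<\tilde r$ on $(0,L)$ or $r\equiv\tilde r$.*
- *(ii) If $\varphi(0+)\le\tilde\varphi(0+)$, which is automatic when $r(0)=0$, then $r\ge\tilde r$. Equality at $s_0$ forces $r\equiv\tilde r$ on $[0,s_0]$.*

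**Theorem 2 (deficit).** *Let $K\equiv k$. Let $(r,\tilde r)$ be an ordered pair with $r(0)=\tilde r(0)$, $\varphi(0+)\le\tilde\varphi(0+)$, $\tilde\Theta\le\pi$ and $\operatorname{per}r<2\pi/\sqrt k$. Let $H(s)$ be the distance in $\mathbb S^2_k$ from $(\tilde r(s),\tilde\theta(s))$ to the complete geodesic containing the meridian $\theta=\tilde\Theta$. Then*
$$r(L)-\tilde r(L)\ \ge\ \int_{(0,L)}\operatorname{tn}\frac H2\,d\nu+\big(\tilde\varphi(0+)-\varphi(0+)\big)\operatorname{tn}\frac{H(0)}2 .$$

To state the Riemannian theorem, let $M$ be a complete manifold and $p\in M$. We say the *radial curvature* is $\le K$ (or $\ge K$) if, along each unit speed minimal geodesic $c$ from $p$, the planes containing $c'(x)$, $x<R$, have curvature $\le K(x)$ (or $\ge K(x)$).

Let $\gamma$ be a unit speed piecewise $C^2$ curve, and put $r=|p\gamma|$ and $r'=\cos\varphi$. The *inward curvature* $\kappa^{\rm in}_\gamma$ is the signed measure with density
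$$\max_{\uparrow}\ \langle\nabla_{\gamma'}\gamma',\uparrow\rangle/\sin\varphi$$
and with atom $\varphi(s+)-\varphi(s-)$ at each corner. Here $\uparrow$ runs over the directions of minimal geodesics to $p$, and the density is $0$ where $\sin\varphi=0$. Off the cut locus of $p$, the measure $|\kappa_\gamma^{\rm in}|$ is at most the usual absolute curvature.

**Theorem 3 (Schur–Toponogov).** *Let $(M,p)$ have radial curvature $\le K$ and $(\tilde M,\tilde p)$ radial curvature $\ge K$. Let $\gamma\subset M$ and $\tilde\gamma\subset\tilde M$ be unit speed piecewise $C^2$ curves on $[0,L]$. Suppose that $r=|p\gamma|$ and $\tilde r=|\tilde p\tilde\gamma|$ are less than $R$ on $[0,L]$ and positive on $(0,L)$, that $\gamma$ avoids the cut locus of $p$, and that $\kappa^{\rm in}_\gamma\le\kappa^{\rm in}_{\tilde\gamma}$.*

*Then $(r,\tilde r)$ is an ordered pair with $\nu\ge\kappa^{\rm in}_{\tilde\gamma}-\kappa^{\rm in}_\gamma$, so Theorems 1 and 2 apply to it.*

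*If $r\equiv\tilde r$ and $\tilde\gamma$ also avoids the cut locus, then the two surfaces swept out by the segments from the base points have the same first fundamental form as the developed sector in $S_f$.*

For a unit speed curve $\gamma$ in a CAT(k) space and a finite measure $\kappa$ on $(0,L)$, we say $\gamma$ has *curvature at most $\kappa$* if the following holds. For each $[a,b]\subset(0,L)$, the arc $\gamma|_{[a,b]}$ has inscribed polygons with mesh tending to $0$ and total exterior angle at most $\kappa([a,b])+o(1)$.

**Theorem 4 (sharp Schur theorem).** *Let $\tilde\gamma:[0,L]\to\mathbb S^2_k$ be a unit speed convex arc with curvature measure $\tilde\kappa$, and let $H(s)$ be the distance from $\tilde\gamma(s)$ to the line of its chord. Let $\gamma:[0,L]\to X$ be a unit speed curve in a CAT(k) space with curvature at most $\kappa\le\tilde\kappa$, and suppose $L+|\gamma(0)\gamma(L)|<2\pi/\sqrt k$. Then*
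$$|\gamma(0)\gamma(L)|-|\tilde\gamma(0)\tilde\gamma(L)|\ \ge\ \int\operatorname{tn}\frac H2\ d(\tilde\kappa-\kappa).$$

For $k=-1,0,1$ the weight is $\tanh(H/2)$, $H/2$ and $\tan(H/2)$ respectively.

**Theorem 5 (sharpness).**

1. *If $Q>\lambda^2$ somewhere, then conclusion (ii) of Theorem 1 fails for some ordered pair with $\lambda\Theta<\pi$ and $\lambda\tilde\Theta<\pi$.*
2. *Let $S_f$ be complete with $K\le0$. Schur's theorem holds for piecewise $C^2$ arcs in $S_f$ issuing from the pole if and only if $f'^2-ff''\le1$.*
3. *If Theorem 4 holds with a nonnegative weight $\psi(H)$ in place of $\operatorname{tn}(H/2)$, then $\psi(H)\le\operatorname{tn}(H/2)$ for every $0<H<\pi/(2\sqrt k)$.*

### 1.4 What is new

Take $K\equiv k$ in Theorem 3, with $\tilde M=\mathbb S^2_k$ or $M=\mathbb S_k^2$. Wang's hypotheses then give $\kappa^{\rm in}_\gamma\le\kappa^{\rm in}_{\tilde\gamma}$ and $\tilde\Theta\le\pi$. So we recover the inequalities in both halves of his Theorem A, apart from the degenerate cases where a curve passes through the base point or reaches distance $\pi/\sqrt k$. To my knowledge the following are new.

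- Convexity and coplanarity are removed, and only one signed component of the curvature is compared.
- The curvature bounds are radial and variable. For example, every nonpositive nonincreasing $K$ is allowed with $\tilde\Theta\le\pi$. The condition on $Q$, familiar from isoperimetric problems [LW], is necessary.
- The deficit has an explicit lower bound, for upper and lower curvature bounds alike. Unlike the identity of [GS], the weight depends only on the given comparison arc, and it is optimal at every height.

Theorem 5(2) answers a rotationally symmetric, pole-anchored version of a question of Abel et al. [A, Open Problem 1]: on which surfaces does the arm lemma hold? I do not claim to improve the rigidity statements of [W] or [GS].

## 2. Reduction to lenses

If $r(0)=0$, then $f(r(s))\le Cs$, so finiteness of $\Theta$ forces $\varphi(0+)=0$. Reversing the parameter preserves ordered pairs. Restriction to a subinterval increases neither $\Theta$ nor the perimeter.

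For an ordered pair put $y=r-\tilde r$, $z=\tilde\varphi-\varphi\in[-\pi,\pi]$, $m=m(r)$ and $\tilde m=m(\tilde r)$. Then
$$y'=\cos\varphi-\cos\tilde\varphi,\qquad dz=d\nu+(m\sin\varphi-\tilde m\sin\tilde\varphi)\,ds.\tag{1}$$
In particular $z$ jumps only upward.

**Filling in jumps.** Whenever we use the chain rule for a pair, we reparametrize by $t=s+\operatorname{Var}_{(0,s)}\varphi+\operatorname{Var}_{(0,s)}\tilde\varphi$. Across each jump we keep $s$ fixed and interpolate $\varphi,\tilde\varphi$ linearly. All quantities become absolutely continuous in $t\in[0,T]$. Equation (1) then defines a nonnegative measure on $[0,T]$, still written $\nu$, which projects to the original one.

We may also add an initial or final *turn*: a parameter interval on which $s$ and $\tilde\varphi$ are constant and $\varphi$ decreases. This preserves $\nu\ge0$.

A *lens* is an interval $[a,b]$ with $y(a)=y(b)=0$ and $y>0$ on $(a,b)$. By (1), a lens has $z(a+)\ge0\ge z(b-)$.

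**Lemma 6.** *If an ordered pair with $y(0)=0$ has no lens, then conclusions (i) and (ii) of Theorem 1 hold.*

*Proof.* We first claim that if $y(a)=0$ and $z(a+)\ge0$, then $y$ cannot be negative throughout an interval $(a,a+\varepsilon)$.

Suppose it is. At points near $a$ where $z<0$ we have
$$m\sin\varphi-\tilde m\sin\tilde\varphi\ge-C(|y|+|z|).$$
If $r(a)>0$, this is a Lipschitz estimate. If $r(a)=0$, the left side is nonnegative, because $m>\tilde m>0$ and $\tilde\varphi<\varphi<\pi/2$.

Let $\zeta$ be the supremum of $\max(-z,0)$ on $(a,a+\varepsilon)$. By (1), $|y|\le\varepsilon\zeta$ there. Since $z$ has no downward jumps, integrating (1) from the last point where $z\ge0$ gives $\zeta\le C\varepsilon(1+\varepsilon)\zeta$. For small $\varepsilon$ this forces $\zeta=0$ and hence $y=0$, a contradiction. This proves the claim.

Now let $y(s_0)<0$, and let $a$ be the last zero of $y$ before $s_0$. If $a>0$, the absence of lenses gives $y\le0$ on $[0,a]$. Then $z(a+)\ge z(a-)\ge0$, contradicting the claim. So $a=0$ and $z(0+)<0$.

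This proves $y\ge0$ in (ii), and the equality statement follows because there is no lens. In (i) we have $y\le0$. If $y(s_0)<0$, we have just shown that $y<0$ on $(0,s_0]$. Reversing the parameter gives $y<0$ on $[s_0,L)$. ∎

## 3. Proof of Theorem 1 in cases (a) and (b)

In the next two lemmas the pair is restricted to a lens $[a,b]$, so $\Theta$ and $\tilde\Theta$ are measured on $[a,b]$. The first proof uses a nonlinear analogue of the Prüfer angle.

**Lemma 7.** *If $Q\le\lambda^2$ on the range of the lens, then $\lambda(\Theta+\tilde\Theta)\ge2\pi$.*

*Proof.* Put $w=\lambda/f$ and define a coordinate $\rho$ by $d\rho=w\,dr$. Then $w_\rho=-m$ and $w_{\rho\rho}=Qw/\lambda^2\le w$.

Along the lens write $w=w(r)$, $\tilde w=w(\tilde r)$ and $\delta=\rho(r)-\rho(\tilde r)>0$. Integrate $w-w_{\rho\rho}\ge0$ over $[\rho(\tilde r),\rho(r)]$ against $\sinh(\rho-\rho(\tilde r))$ and against $\sinh(\rho(r)-\rho)$. This gives
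$$e_1:=w\cosh\delta+m\sinh\delta-\tilde w\ge0,\qquad e_2:=\tilde w\cosh\delta-\tilde m\sinh\delta-w\ge0 .$$

Let $\chi=\arg\sinh\frac{\delta+iz}2\in[-\frac\pi2,\frac\pi2]$. Then
$$2\,d\chi=\frac{\sinh\delta\,dz-\sin z\,d\delta}{\cosh\delta-\cos z},\qquad d\delta=(w\cos\varphi-\tilde w\cos\tilde\varphi)\,ds .$$
Also $\lambda\,d\theta=w\sin\varphi\,ds$ and $\lambda\,d\tilde\theta=\tilde w\sin\tilde\varphi\,ds$. Substituting (1), and using $\sin(\varphi+z)=\sin\tilde\varphi$ and $\sin(\tilde\varphi-z)=\sin\varphi$, we obtain
$$2\,d\chi+\lambda(d\theta+d\tilde\theta)=\frac{\sinh\delta\,d\nu+(e_1\sin\varphi+e_2\sin\tilde\varphi)\,ds}{\cosh\delta-\cos z}\ \ge0.\tag{2}$$

It remains to show that $\limsup_{s\to a+}\chi=\pi/2$. Reversal then gives $\liminf_{s\to b-}\chi=-\pi/2$, and integrating (2) finishes the proof.

Since $\tan\chi=\tan(z/2)/\tanh(\delta/2)$, failure would mean that $z\le C\delta$ near $a$. Write
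$$\delta'=w(\cos\varphi-\cos\tilde\varphi)+(w-\tilde w)\cos\tilde\varphi .$$
If $r(a)>0$, this gives $\delta'\le C'\delta$. If $r(a)=0$, then $w\le\tilde w$ and $\tilde\varphi<\pi/2$ near $a$, so
$$\delta'\le\tilde w\max(z,0)\sin\tilde\varphi\le C\lambda\tilde\theta'\delta.$$
In both cases $\delta(a+)=0$; at the pole this holds because $r/\tilde r\to1$. Gronwall's inequality now contradicts $\delta>0$. ∎

**Lemma 8.** *If $K\le0$, then $\Theta\le\tilde\Theta$ on a lens, with strict inequality when $\Theta>0$.*

*Proof.* Fix $R_1$ with $\max r<R_1<R$. The squared distance from the pole is uniformly convex, so every geodesic starting inside the disc of radius $R_1$ leaves it transversally. Let $\Phi(x,z)$ be the polar angle of the exit point of the geodesic that starts at $(x,0)$ at angle $z$ to the meridian. We take the smooth lift with $\Phi(x,0)=0$.

In a variation of this geodesic, let $n$ be the normal component of the Jacobi field. The derivative of the exit angle is a positive multiple of the value of $n$ at the exit point. Since $K\le0$, both fundamental solutions of $n''+Kn=0$ are positive. So the derivative of the exit angle equals $V(n'(0)+\beta n(0))$, where $V,\beta>0$ depend only on $(x,z)$.

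Changing $z$, changing $x$, and rotating about the pole give $(n(0),n'(0))=(0,1)$, $(-\sin z,0)$ and $(f(x)\cos z,f'(x))$ respectively. Hence
$$\Phi_z=V,\qquad\Phi_x=-V\beta\sin z,\qquad V\big(f'(x)+\beta f(x)\cos z\big)=1 .\tag{3}$$
Evaluate $\Phi$ at $(\tilde r,z)$ along the lens. The last identity gives $d\tilde\theta=V(\tilde m+\beta\cos z)\sin\tilde\varphi\,ds$. Together with (1), this yields
$$d\Phi+d\tilde\theta=V\,d\nu+V(m+\beta)\sin\varphi\,ds\ \ge\ V\big(f'(r)+\beta f(r)\big)\,d\theta .$$
The coefficient of $d\theta$ exceeds $1$ by (3), because $r>\tilde r$ and $f$ is increasing and convex. Finally $\Phi$ has the sign of $z$, so $\Phi(a+)\ge0\ge\Phi(b-)$. Integration proves the lemma. ∎

In case (a), Lemma 7 excludes lenses. In case (b), Lemmas 7 and 8 show that a lens would have $\lambda\tilde\Theta>\pi$. So Lemma 6 proves Theorem 1 in both cases.

## 4. Two conserved quantities in constant curvature

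In §§4–6 let $f=\operatorname{sn}$. By scaling, assume $k\le0$ or $k=1$. Define functions of five independent variables $(r,\tilde r,z,\omega,\tilde\omega)$, modelled on Delambre's analogies in spherical trigonometry:
$$A=A_0\,e^{i(\omega-\tilde\omega)/2},\qquad A_0=\operatorname{cs}\tfrac{r-\tilde r}2\cos\tfrac z2+i\operatorname{cs}\tfrac{r+\tilde r}2\sin\tfrac z2,$$
$$B=B_0\,e^{-i(\omega+\tilde\omega)/2},\qquad B_0=\operatorname{sn}\tfrac{r-\tilde r}2\cos\tfrac z2+i\operatorname{sn}\tfrac{r+\tilde r}2\sin\tfrac z2 .$$
Call $\{r=\tilde r,\ z=0\}$ the *diagonal*. Along a pair we always take $\tilde\omega=\tilde\Theta-\tilde\theta$.

**Lemma 9.** *Along an ordered pair, with $\omega=\mathrm{const}-\theta$, we have $dA=A_z\,d\nu$ and $dB=B_z\,d\nu$. In particular, a pair that starts on the diagonal stays there as long as $\nu$ vanishes.*

*Proof.* Put
$$D(x)=\begin{pmatrix}e^{ix/2}&0\\0&e^{-ix/2}\end{pmatrix},\qquad Y(x)=\begin{pmatrix}\operatorname{cs}\frac x2&\operatorname{sn}\frac x2\\-k\operatorname{sn}\frac x2&\operatorname{cs}\frac x2\end{pmatrix},\qquad F=D(-\omega)Y(r)D(\varphi).$$
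From $dr=\cos\varphi\,ds$ and $\operatorname{sn}r\,d\theta=\sin\varphi\,ds$ we get the Frenet equation
$$dF=F\big(Y'(0)\,ds+D'(0)\,\kappa_r\big).$$
The same holds for $\tilde F$. Hence
$$G=F\tilde F^{-1}=D(-\omega)Y(r)D(-z)Y(-\tilde r)D(\tilde\omega)$$
satisfies $dG=-FD'(0)\tilde F^{-1}d\nu=G_z\,d\nu$. The first row of $G$ is $(\bar A,B)$. For the last assertion, note that when $r,\tilde r>0$ the function $B$ vanishes exactly on the diagonal. ∎

## 5. The sphere, and case (c) of Theorem 1

Let $k=1$, $r,\tilde r\in[0,\pi)$ and $\tilde\omega\in[0,\pi]$. Define $H\in[0,\pi/2]$ by $\sin H=\sin\tilde r\sin\tilde\omega$. For $\tau\in[0,1]$ put
$$\xi=A+i\bar B+\tau(\bar A+iB).$$
Write $c=\cos\frac r2$, $\sigma=\sin\frac r2$, $\zeta=e^{i\omega/2}$, and similarly with tildes. Expanding gives
$$\xi=q_1\tilde q_1e^{iz/2}+q_2\tilde q_2e^{-iz/2},\tag{4}$$
where
$$q_1=c\zeta+i\tau\sigma/\zeta,\quad q_2=i\sigma\zeta+\tau c/\zeta,\quad \tilde q_1=\tilde c/\tilde\zeta-i\tilde\sigma\tilde\zeta,\quad \tilde q_2=\tilde c\tilde\zeta-i\tilde\sigma/\tilde\zeta .$$
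We have $|\tilde q_1|^2=1+\sin H$, $|\tilde q_2|^2=1-\sin H$, and
$$g:=|q_1|^2-|q_2|^2=(1-\tau^2)\cos r+2\tau\sin r\sin\omega .$$

We work in the region $g>0$. There $E=q_2\tilde q_2e^{-iz}/(q_1\tilde q_1)$ satisfies
$$|E|<1,\qquad |E|\le\frac{|\tilde q_2|}{|\tilde q_1|}=\frac{1-\tan(H/2)}{1+\tan(H/2)}.$$
The numbers $q_1/\zeta$ and $\tilde q_1\tilde\zeta$ have real parts $c+\tau\sigma\sin\omega$ and $\tilde c+\tilde\sigma\sin\tilde\omega$. Both are positive; for the first, note that $g>0$ forces $\sin\omega>0$ when $r\ge\pi/2$. So, with principal arguments,
$$\Psi=z+\omega-\tilde\omega+2\operatorname{Arg}(q_1/\zeta)+2\operatorname{Arg}(\tilde q_1\tilde\zeta)+2\operatorname{Arg}(1+E)$$
is a smooth branch of $2\arg\xi$. It satisfies
$$\Psi_z=\operatorname{Re}\frac{1-E}{1+E}\ge\frac{1-|E|}{1+|E|},\qquad\text{so}\qquad\Psi_z>0\quad\text{and}\quad\Psi_z\ge\tan\frac H2.\tag{5}$$

Let $G_\tau(x)=x+2\operatorname{Arg}(1+\tau e^{-ix})$. This function is increasing when $\tau<1$, and $G_1(x)=0$ for $|x|<\pi$. For $\tau<1$ we have
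$$\Psi=G_\tau(\omega-\tilde\omega)\quad\text{on the diagonal.}\tag{6}$$
Indeed this is clear at $r=\tilde r=0$, and decreasing $r=\tilde r$ to $0$ keeps $g>0$ without changing $\xi$.

Now take an ordered pair with $\tilde\Theta\le\pi$ and $\operatorname{per}r<2\pi$. Close up the development of $r$ by two meridian segments. A closed spherical curve of length less than $2\pi$ lies in an open hemisphere. Let the centre of this hemisphere have polar coordinates $(\rho_0,\theta_0)$, so that $\rho_0<\pi/2$. Put
$$\tau=\tan(\rho_0/2)<1,\qquad \omega=\theta_0+\pi/2-\theta.\tag{7}$$
Then $g/(1+\tau^2)$ is the cosine of the distance to the centre, so $g>0$ along the pair. By Lemma 9,
$$d\Psi=\Psi_z\,d\nu.\tag{8}$$

*Proof of Theorem 1 in case (c).* Suppose there is a lens, and restrict to it. The two perimeters are now equal, and so both are less than $2\pi$. Lemma 7 gives $\Theta\ge\pi\ge\tilde\Theta$. Add turns so that $z=0$ at both ends. Both ends then lie on the diagonal, and $\omega-\tilde\omega$ changes by $\tilde\Theta-\Theta\le0$.

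By (6) and (8), $\int\Psi_z\,d\nu\le0$. So $\nu=0$ by (5), and $y\equiv0$ by Lemma 9, a contradiction. Lemma 6 completes the proof. ∎

This closed-curve argument is a relative of Zalgaller's lemma mentioned in §1.1.

## 6. Proof of Theorem 2

### Step 1: reductions

Fill in the jumps and add an initial turn so that $z(0)=0$. We must prove
$$y(T)\ge\int_0^T\operatorname{tn}\frac H2\,d\nu,\qquad\text{where }\operatorname{sn}H=\operatorname{sn}\tilde r\sin\tilde\omega,\quad\tilde\omega=\tilde\theta(T)-\tilde\theta.\tag{9}$$
The hypotheses pass to initial subintervals, and both sides are continuous in $T$. So we may assume $r,\tilde r>0$ on $(0,T]$.

Both $\sin\varphi$ and $\sin\tilde\varphi$ are at most $\pi-|z|$. So (1) gives $dz\ge-C(\pi-|z|)\,ds$ on compact subintervals of $(0,T]$. By Gronwall's inequality, $z$ never reaches $-\pi$, and if it reaches $\pi$ it stays there.

While $z=\pi$, the measure $\nu$ vanishes, $\tilde\theta$ is constant and $y$ does not decrease. We may therefore discard that part and, by continuity in $T$, assume $|z|<\pi$ throughout. Finally, if $z(T)<0$ we add a final turn, along which $H=0$. Thus we may assume $z(T)\ge0$.

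### Step 2: identities

Let $u=\operatorname{Re}A$ and $v=\operatorname{Re}B$. Consider the convex domain
$$\Omega=\{0<r<R,\ \ 0\le\tilde r<R,\ \ |z|<\pi,\ \ 0<\omega<\pi,\ \ 0\le\tilde\omega\le\pi\}.$$
Put $h=\operatorname{sn}\tilde r\sin\tilde\omega=\operatorname{sn}H$ and $h_1=\operatorname{sn}r\sin\omega=\operatorname{sn}H_1>0$, with $H,H_1\le\pi/2$ if $k=1$.

Write $u=u_1\cos\frac z2+u_2\sin\frac z2$ and $v=v_1\cos\frac z2+v_2\sin\frac z2$, where
$$u_1=\operatorname{cs}\tfrac{r-\tilde r}2\cos\tfrac{\omega-\tilde\omega}2,\qquad u_2=-\operatorname{cs}\tfrac{r+\tilde r}2\sin\tfrac{\omega-\tilde\omega}2,$$
$$v_1=\operatorname{sn}\tfrac{r-\tilde r}2\cos\tfrac{\omega+\tilde\omega}2,\qquad v_2=\operatorname{sn}\tfrac{r+\tilde r}2\sin\tfrac{\omega+\tilde\omega}2 .$$
The addition formulas give
$$u_1v_2-u_2v_1=\tfrac12(h+h_1),\qquad u_1^2+u_2^2+k(v_1^2+v_2^2)=1+khh_1.$$
From the first of these, and from $A_\omega=iA/2$ and $B_\omega=-iB/2$, we get
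$$uv_z-vu_z=\tfrac14(h+h_1),\qquad uv_\omega-vu_\omega=\tfrac14P.\tag{10}$$
Here
$$P:=2\operatorname{Im}(AB)=\operatorname{sn}r\sin z\cos\tilde\omega-(\operatorname{sn}r\operatorname{cs}\tilde r\cos z-\operatorname{cs}r\operatorname{sn}\tilde r)\sin\tilde\omega$$
does not depend on $\omega$.

As a quadratic form in $(\cos\frac z2,\sin\frac z2)$, the expression $u^2+kv^2$ has trace $1+khh_1$ and determinant $k(h+h_1)^2/4$. Its larger eigenvalue is therefore
$$\tfrac12(1+khh_1+\operatorname{cs}H\operatorname{cs}H_1)=\operatorname{cs}^2\tfrac{H-H_1}2.$$
So wherever $u^2+kv^2>0$,
$$\frac{h+h_1}{2(u^2+kv^2)}\ \ge\ \frac{\operatorname{sn}\frac{H+H_1}2}{\operatorname{cs}\frac{H-H_1}2}\ \ge\ \operatorname{tn}\frac H2 .\tag{11}$$
The last inequality is equivalent to $\operatorname{sn}(H_1/2)\operatorname{cs}H\ge0$.

By (10), $u+iv\ne0$ on $\Omega$. On the diagonal it is a positive real number. Let $\alpha$ be the continuous argument of $u+iv$ that vanishes on the diagonal. It extends continuously to the boundary points of $\Omega$ at which $u+iv\neq0$. These include the diagonal points with $r=0$ and $0<\omega<\pi$. They also include the face $\omega=\tilde\omega=0$, where $u+iv=\cos\frac z2\,(\operatorname{cs}\frac y2+i\operatorname{sn}\frac y2)$, so that
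$$\alpha=\arctan\operatorname{tn}(y/2)\qquad\text{when }\omega=\tilde\omega=0.\tag{12}$$

For $k=1$ put $\Lambda=2\alpha$. For $k\le0$ define $\Lambda$ by $\alpha=\arctan\operatorname{tn}(\Lambda/2)$, whenever $\alpha$ lies in the open interval $\arctan\operatorname{tn}(\mathbb R)$. Wherever $\Lambda$ is defined, $u^2+kv^2>0$ and
$$d\Lambda=\frac{2(u\,dv-v\,du)}{u^2+kv^2}.\tag{13}$$

### Step 3: the main argument

Along the pair, $P(0)=0$ and $P(T)=\operatorname{sn}r(T)\sin z(T)\ge0$. Let $t_*$ be the last zero of $P$. Then $P\ge0$ on $[t_*,T]$. By (10), the value $\alpha_*$ of $\alpha$ at time $t_*$ does not depend on $\omega\in(0,\pi)$, so we may reset $\omega$ at that time.

Suppose first that $\theta(t_*)<\pi$. Choose $\omega_0\in(\theta(t_*),\pi)$ and a small $\varepsilon>0$. Put $\omega=\omega_0-\theta$ on $[0,t_*]$ and $\omega=\varepsilon$ afterwards. Lemma 9 and (10) give
$$4(u\,dv-v\,du)=\begin{cases}(h+h_1)\,d\nu&\text{on }[0,t_*],\\ (h+h_1)\,d\nu+P\,d\theta&\text{on }[t_*,T].\end{cases}$$
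Thus $\alpha$ is continuous and nondecreasing, starting from $0$. By (12), its final value tends to $\arctan\operatorname{tn}(y(T)/2)$ as $\varepsilon\to0$. So for small $\varepsilon$ the function $\Lambda$ is defined along the whole path, and $\Lambda(T)\to y(T)$. By (11) and (13), $d\Lambda\ge\operatorname{tn}(H/2)\,d\nu$. This proves (9).

If $\theta(t_*)\ge\pi$, the same argument on $[t_*,T]$ proves (9), provided that $\Lambda(t_*)$ is defined and
$$\Lambda(t_*)\ge\int_0^{t_*}\operatorname{tn}\frac H2\,d\nu .\tag{14}$$
We verify this in the next two steps.

### Step 4: the case $\theta(t_*)\ge\pi$, $k\le0$

Let $\beta=\arg A_0\in(-\frac\pi2,\frac\pi2)$. We claim that $2\beta\le\tilde\omega$ at $t_*$. This is clear if $z\le0$. If $z>0$, let $\beta_1=\arg B_0\in(0,\pi)$. We have
$$\operatorname{Im}(A_0B_0)=\tfrac12\operatorname{sn}r\sin z>0,\qquad\operatorname{Im}(\bar A_0B_0)=\tfrac12\operatorname{sn}\tilde r\sin z>0 .$$
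Hence $0<\beta+\beta_1<\pi$ and $\beta<\beta_1$. Since $P=0$, we get $\beta+\beta_1=\tilde\omega$, and the claim follows.

Since $\beta_z>0$, Lemma 9 now gives
$$0\le\int_0^{t_*}2\beta_z\,d\nu=(2\beta+\tilde\theta-\theta)(t_*)\le\tilde\Theta-\theta(t_*)\le0 .$$
So $\nu$ vanishes on $[0,t_*]$ and the pair stays on the diagonal there. Both sides of (14) are $0$.

### Step 5: the case $\theta(t_*)\ge\pi$, $k=1$

Choose $\tau$ and $\omega$ as in (7), with $\omega(t_*)\in[-\frac\pi2,\frac{3\pi}2]$. Write $\xi=U\zeta+\tau V/\zeta$, where $U\zeta=A+i\bar B$ and $V/\zeta=\bar A+iB$. Then $U$ and $V$ do not depend on $\tau$ or $\omega$, and
$$|U|^2+|V|^2=2,\qquad|U|^2-|V|^2=2P,\qquad cU-i\sigma V=\tilde q_1e^{iz/2}.$$
The last identity follows from (4).

At $t_*$ we therefore have $|U|=1$ and $V=Ue^{i\eta}$ for some $\eta$. Taking moduli in the last identity gives $\sin r\sin\eta=\sin H\ge0$, so we may take $\eta\in[0,\pi]$. Thus, at $t_*$,
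$$\xi=Ue^{i\eta/2}\big(e^{i(\omega-\eta)/2}+\tau e^{-i(\omega-\eta)/2}\big).$$

Keeping the time fixed, move $\omega$ to $\pi/2$ and then raise $\tau$ to $1$. The first move does not decrease $g$. During the second, $g/(1+\tau^2)=\cos(r-2\arctan\tau)$ is positive at both ends, hence throughout. By the formula for $\xi$, the difference $\Psi-G_\tau(\omega-\eta)$ is constant during both moves.

At the end, $G_1(\pi/2-\eta)=0$. Also $\Psi=2\alpha$ on $\Omega$ when $\tau=1$: there $\xi=2(u+iv)$, and $\Psi$ vanishes on the diagonal by (6) and continuity. So, for the original $\tau$ and $\omega$,
$$2\alpha_*=\Psi(t_*)-G_\tau(\omega(t_*)-\eta).$$
Since $\theta(t_*)\ge\pi$, we have
$$\omega(t_*)-\eta\le\omega(0)-\pi\le\omega(0)-\tilde\omega(0).$$
Monotonicity of $G_\tau$ and (6) give $2\alpha_*\ge\Psi(t_*)-\Psi(0)$. Now (5) and (8) give (14). This completes the proof of Theorem 2. ∎

## 7. From curves to profiles

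**Lemma 10.** *Let $r$ be 1-Lipschitz on an open interval, let $\varphi=\arccos r'$, and let $g$ be measurable and locally bounded. If $r''\ge-g\sin\varphi$ as distributions, then $\varphi$ is locally of bounded variation and $d\varphi\le g\,1_{\{\sin\varphi>0\}}ds$. The same holds with both inequalities reversed.*

*Proof.* The function $r'$ is locally of bounded variation, and the singular part of $r''$ is nonnegative. Take smooth cutoffs $0\le\zeta_j\uparrow1$ with compact support in $(-1,1)$, and put
$$F_j(x)=\int_x^1\frac{\zeta_j(t)}{\sqrt{1-t^2}}\,dt.$$
Each $F_j$ is smooth and nonincreasing, so the chain rule gives $dF_j(r')\le\zeta_j(r')\,g\,ds$. Since $F_j\to\arccos$ uniformly, the inequality passes to the limit. For the reversed statement, apply this to $-r$. ∎

*Proof of Theorem 3.* We use the Hessian comparison theorem (see [GW]). If the radial curvature is $\le K$, then $\operatorname{Hess}|p\,\cdot|\ge m$ on vectors orthogonal to the radial direction, off the cut locus. If it is $\ge K$, the reverse inequality holds in the sense of upper barriers, for each minimal geodesic from $p$.

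On each $C^2$ piece of $\gamma$ this gives
$$r''\ge m\sin^2\varphi-\kappa_\gamma^{\rm in}\sin\varphi.$$
On each $C^2$ piece of $\tilde\gamma$, the function $\tilde r$ is locally semiconcave. It satisfies the reverse inequality almost everywhere, hence as a distribution. Lemma 10 and the definition of the atoms give
$$\kappa_r\le\kappa^{\rm in}_\gamma\le\kappa^{\rm in}_{\tilde\gamma}\le\kappa_{\tilde r}.$$
Near an endpoint that equals the base point, $\sin\varphi=O(r)$ because the curve is $C^2$. So the polar angles and the total variations are finite, and $r,\tilde r$ are profiles.

If $r\equiv\tilde r$, the four measures above coincide. Then equality holds in the Hessian comparison for the component of the velocity orthogonal to the radial direction. By the equality case of the index lemma, the corresponding Jacobi field along each segment is $f(x)$ times a parallel field of length $\theta'(s)$. Both ruled surfaces therefore have first fundamental form $dx^2+f(x)^2\theta'(s)^2ds^2$. ∎

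*Proof of Theorem 4.* Put $p=\gamma(0)$ and $r=|p\gamma|$. Since $2r(s)\le L+r(L)$, we have $r<\pi/\sqrt k$. We first show that $\kappa_r\le\kappa$ on the set $\{r>0\}\cap(0,L)$.

Along a geodesic, the distance $\varrho$ from $p$ satisfies $\varrho''\ge m(\varrho)(1-\varrho'^2)$ as a distribution while $0<\varrho<\pi/\sqrt k$. This is the differential form of the CAT(k) inequality [AKP]. By Lemma 10, $\kappa_\varrho\le0$ on the edges of a polygon. At a vertex, the first variation formula and the triangle inequality for angles show that the jump of $\arccos\varrho'$ is at most the exterior angle.

Fix $[a,b]\subset\{r>0\}\cap(0,L)$. Take the inscribed polygons from the definition, parametrized by arclength. Their distance functions converge to $r$ locally uniformly on $(a,b)$. Their angle functions have uniformly bounded variation by the previous paragraph. By Helly's theorem, a subsequence of the angle functions converges pointwise to a function $\varphi$ of bounded variation with $r'=\cos\varphi$. In the limit, $\kappa_r((a,b))\le\kappa([a,b])$. As $[a,b]$ is arbitrary, $\kappa_r\le\kappa$.

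Near a zero of $r$ we have $m>0$, so this inequality also bounds $\int m\sin\varphi\,ds$. Hence $r$ is a profile on the closure of each component of $\{r>0\}$. A short component with $r=0$ at both ends carries $\kappa$-mass at least $\pi$, because $\varphi$ goes from $0$ to $\pi$. Since $\kappa((0,\varepsilon))\to0$, it follows that $r>0$ on some interval $(0,\varepsilon)$.

The convex arc $\tilde\gamma$ is the development of $\tilde r=|\tilde\gamma(0)\tilde\gamma|$, with $\kappa_{\tilde r}=\tilde\kappa$ and $\tilde\Theta\le\pi$. If $r$ had a first positive zero $b$, Theorem 2 on $[0,b]$ would give $0=r(b)\ge\tilde r(b)>0$. So $(r,\tilde r)$ is an ordered pair on $[0,L]$ with $\nu\ge\tilde\kappa-\kappa$, and Theorem 2 gives the result. ∎

## 8. Proof of Theorem 5

**Part 1.** Choose $x_0>0$ with $Q(x_0)=\mu^2$, where $\mu>\lambda$, and put $f_0=f(x_0)$. Let $\tilde r\equiv x_0$. Let $r$ solve
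$$r'=\cos\varphi,\qquad\varphi'=m(x_0)-m(r)\sin\varphi,\qquad r(0)=x_0,\quad\varphi(0)=\tfrac\pi2-\varepsilon .$$
Then $\nu=0$. Since $m'=-Q/f^2$, linearization gives
$$y(s)=\varepsilon\,\frac{f_0}\mu\sin\frac{\mu s}{f_0}+O(\varepsilon^2),\qquad\tilde\Theta=\frac L{f_0},\qquad\Theta=\frac L{f_0}+O(\varepsilon).$$
Choose $L$ with $\pi/\mu<L/f_0<\min(\pi/\lambda,2\pi/\mu)$. For small $\varepsilon>0$, both angle bounds hold and $r(L)<\tilde r(L)$.

**Part 2.** Suppose $Q\le1$. A convex arc from the pole is its own development and has $\tilde\Theta\le\pi$. So Theorems 3 and 1(b) give Schur's inequality. As in the proof of Theorem 4, the other arc cannot return to the pole.

If $Q>1$ somewhere, take the two developments from Part 1 with $\lambda=1$, and precede each by the meridian segment from the pole. The comparison arc and its chord bound a circular sector of angle less than $\pi$, which is convex because $K\le0$. The other arc has the same curvature except for a smaller corner. Yet its chord is shorter.

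**Part 3.** Fix $H$. We take $\gamma$ to be a geodesic, $\kappa=0$, and $\tilde\gamma$ an arc whose curvature lies entirely at height $H$. Then $\psi(H)$ is at most the ratio of the deficit to the total curvature of $\tilde\gamma$. By scaling it suffices to treat $k=0,\pm1$.

For $k=0$, use the two equal sides of an isosceles triangle with height $H$ and base $2x$. The ratio is
$$\frac{\sqrt{x^2+H^2}-x}{\arctan(H/x)}\longrightarrow\frac H2\qquad(x\to\infty).$$

For $k=1$, the same construction gives
$$\frac{\arccos(\cos H\cos x)-x}{\arctan(\sin H\cot x)}\longrightarrow\frac{1-\cos H}{\sin H}=\tan\frac H2\qquad(x\uparrow\tfrac\pi2).$$

For $k=-1$, erect perpendiculars of length $H$ at the ends of a chord of length $x$, and join them by the equidistant curve. The ratio is
$$\frac{2H+x(\cosh H-1)}{\pi+x\sinh H}\longrightarrow\tanh\frac H2\qquad(x\to\infty).$$
This completes the proof. ∎
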